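# Testers for alternating interface automata: a short proof by single-trace implementations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janssen showed that the tester of an alternating interface automaton s₁ is sound for a specification s₂ exactly when s₂ refines s₁, and exhaustive for s₂ exactly when s₁ refines s₂. His proof removes the alternation from a specification to obtain a most general implementation. We show that this step is unnecessary. Every observation w has a finite deterministic implementation, consisting of one path and one sink, which satisfies exactly the specifications that allow w. Both equivalences follow at once, and they remain true when only finite deterministic implementations are considered.

## 1. Previous work and what is new

Interface automata are due to de Alfaro and Henzinger [1], and input-failure refinement to Janssen, Vaandrager and Tretmans [8]. Janssen [6] combined them with alternation [4] and defined testers in the style of Tretmans [9]. His main theorem [6, Section 4.1] is stated in Section 2 below. I know of no proof other than his. I could not consult the full text of his later thesis [7], so the comparison is with [6].

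That proof begins with a lemma saying that an implementation fails the tester of s exactly when it does not refine s. To pass from implementations to specifications, it uses three further ingredients:

- a translation s ↦ IA(s) that removes alternation by disjunctive normal forms;
- the fact that the observations allowed by s are closed under an operator fcl;
- the fact that the translation preserves observations up to fcl.

The last fact is justified by an asserted identity and an analogy with the reverse translation. The correctness proof for the reverse translation takes two auxiliary lemmas and a case analysis of "input-universal" traces [6, Section 3.4].

**What is new.** Lemma 1 below, whose proof is a few lines, replaces all three ingredients. The two equivalences, and the correctness of the tester for s itself, then need no translation, normal form or closure operator. They also become slightly stronger, because the implementations used are always finite and deterministic, whereas IA(s) need be neither. Janssen's lemma on failing is retained and proved as Lemma 2.

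The first item of the theorem is printed in [6] with IA(s₁) as the specification, although the proof there concludes it for s₁. We prove both versions. The printed version mentions the translation, so it needs a statement about it. Section 4 proves that statement by one direct induction, without the reverse translation or input-universal traces. Nothing else depends on Section 4, and no result of [6] is assumed anywhere.

Building a process from a single trace is a familiar device in testing and full-abstraction arguments [3, 5]. There the process serves as an environment, and here it serves as the implementation. The induction in Section 4 is in the style of Brzozowski's derivatives [2].

## 2. Definitions and statement

The definitions are those of [6], in lighter notation. Fix disjoint sets I of inputs and O of outputs, and put L = I ∪ O. Alphabets and state sets may be infinite. Throughout, a, b ∈ I, ℓ ∈ L and σ, ρ ∈ L\*. An *observation* is a word σ or σā, where the new symbol ā means "input a was refused".

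**Implementations.** An *interface automaton* (IA), or *implementation*, is an L-labelled transition system with finitely many initial states and finitely many ℓ-successors for each state and letter. A state *refuses* a if it has no a-successor. The set F(i) of observations of an IA i contains:

- σ, if some path labelled σ starts in an initial state;
- σā, if some such path ends in a state that refuses a.

**Specifications.** A *configuration* over a set Q is a finite term built from elements of Q, ⊥, ⊤, ∧ and ∨, modulo the laws of bounded distributive lattices. An *alternating interface automaton* (AIA) s consists of a state set Q, an initial configuration e₀, and a configuration T(q,ℓ) for each q ∈ Q and ℓ ∈ L. It must satisfy T(q,a) ≠ ⊥ for every input a.

Let e·ℓ be the result of replacing every q in e by T(q,ℓ), and define e·σ letter by letter. This action preserves ∧ and ∨, and it fixes ⊥ and ⊤. Put

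$$F(e)=\{\sigma : e\cdot\sigma\neq\bot\}\ \cup\ \{\sigma\bar a : e\cdot\sigma a=\top\},\qquad F(s)=F(e_0).$$

An IA or AIA r *refines* the AIA s, written r ≤ s, if F(r) ⊆ F(s).

**Testers.** The automaton tester(s) has the configurations as states and starts in e₀. Its edges are

$$e\xrightarrow{x}e\cdot x\quad\text{for every }x\in O,$$

$$e\xrightarrow{a}e\cdot a\quad\text{and}\quad e\xrightarrow{\bar a}\bot\qquad\text{whenever } e\neq\bot \text{ and } e\cdot a\neq\top .$$

In [6] the states ⊤ and ⊥ are called **pass** and **fail**. We omit the additional, unreachable copies of ⊤ and ⊥ kept there.

A tester and an implementation run together from initial states. On a letter ℓ, both follow an ℓ-edge. On ā, the tester follows an ā-edge while the implementation stays in a state that refuses a. The implementation *fails* if some run brings the tester to ⊥, and *passes* otherwise.

A tester is *sound* for a specification if every implementation that refines the specification passes. It is *exhaustive* if every implementation that passes refines the specification. An IA without initial states refines everything and passes everything, so it does not matter whether such IAs are admitted.

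**Theorem** (Janssen [6]). *Let s₁ and s₂ be AIAs.*

1. *tester(s₁) is sound and exhaustive for s₁, and also for the induced automaton IA(s₁) defined in Section 4.*
2. *tester(s₁) is sound for s₂ if and only if s₂ ≤ s₁.*
3. *tester(s₁) is exhaustive for s₂ if and only if s₁ ≤ s₂.*

## 3. The proof

Cancelling constants turns any configuration into ⊥, ⊤ or a term without constants. Read as a Boolean formula, a term without constants is true when all states are true, and false when all states are false. Hence

$$\begin{aligned} e\neq\bot&\iff e\text{ is true when all states are true},\\ e=\top&\iff e\text{ is true when all states are false}.\end{aligned}\tag{1}$$

When all states are true, every T(q,a) is true, so e·a has the same value as e. Thus an input never leads to ⊥:

$$e\neq\bot\ \Longrightarrow\ e\cdot a\neq\bot .\tag{2}$$

**The probe of an observation.** Let w be σ or σā, where σ = ℓ₁…ℓₙ. Take the path

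$$0\xrightarrow{\ell_1}1\xrightarrow{\ell_2}\cdots\xrightarrow{\ell_n}n$$

with initial state 0, and add one more state ∗. Whenever a state, including ∗, lacks an edge for some input, give it an edge to ∗ with that label. Make one exception: if w = σā, leave state n without an a-edge. Call the resulting IA the *probe* $p_w$. It is deterministic, has n + 2 states, and depends on no specification.

**Lemma 1.** *For every observation w and every AIA s, we have $p_w\le s$ if and only if w ∈ F(s).*

*Proof.* Since w is an observation of $p_w$, the condition is necessary.

Conversely, let w ∈ F(s). Because ⊥ is fixed by every letter, e₀·ρ ≠ ⊥ for every prefix ρ of σ. Every observation of $p_w$ other than w consists of such a prefix followed by zero or more inputs. By (2), it lies in F(s). ∎

**Lemma 2.** *An implementation i passes tester(s) if and only if i ≤ s.*

*Proof.* Whenever the tester has read ρ ∈ L\*, it is in state e₀·ρ.

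Suppose i fails, and stop a failing run when the tester first reaches ⊥. All refusal edges end in ⊥, so a refusal can only be the last step. The label of the run is therefore an observation of i. It is either σ with e₀·σ = ⊥, or σā with e₀·σa ≠ ⊤. Neither lies in F(s).

Conversely, let w ∈ F(i) ∖ F(s), where w is σ or σā, and fix a path of i that witnesses w. No prefix ρ of σ has e₀·ρ = ⊤, since ⊤ is fixed by every letter and w would then lie in F(s). The only edges e → e·ℓ missing from the tester leave ⊥ or enter ⊤. So the tester can follow the path until it reaches ⊥ or has read all of σ. If it has read σ without reaching ⊥, then σ ∈ F(s). Hence w = σā and e₀·σa ≠ ⊤. The implementation now refuses a, and the tester's ā-edge leads to ⊥. In either case i fails. ∎

**Proof of the theorem, apart from the clause on IA(s₁).** Let Imp(s) be the class of implementations that refine s. For AIAs s and s′,

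$$s\le s'\iff \operatorname{Imp}(s)\subseteq\operatorname{Imp}(s').\tag{3}$$

The forward direction is transitivity of inclusion. For the backward direction, Lemma 1 gives

$$w\in F(s)\ \Longrightarrow\ p_w\le s\ \Longrightarrow\ p_w\le s'\ \Longrightarrow\ w\in F(s').$$

By Lemma 2, the implementations that pass tester(s₁) are exactly those in Imp(s₁). So this tester is sound and exhaustive for s₁. It is sound for s₂ exactly when Imp(s₂) ⊆ Imp(s₁), and exhaustive for s₂ exactly when Imp(s₁) ⊆ Imp(s₂). By (3), these are items 2 and 3. ∎

## 4. The clause on the induced automaton

We first recall the remaining definitions from [6]. When the specification is an IA m, refinement i ≤ m means F(i) ⊆ fcl(F(m)), where

$$\operatorname{fcl}(S)=S\cup\{\rho\,b\,v : \rho\bar b\in S,\ v\text{ an observation}\}.$$

A *clause* is a finite set C ⊆ Q. Write Ĉ for its conjunction, the empty conjunction being ⊤. Let DNF(e) be the set of clauses in the irredundant disjunctive normal form of e. Thus e is the disjunction of the Ĉ with C ∈ DNF(e), and DNF(⊤) = {∅}.

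The states of IA(s) are the clauses, and its set of initial states is DNF(e₀). The ℓ-successors of C are the members of DNF(Ĉ·ℓ), except that the empty clause is removed when ℓ is an input. (In [6] infinite subsets of Q are also listed as states, but they are unreachable.)

By Lemma 2, the remaining clause of the theorem follows from the next identity.

**Lemma 3.** *For every AIA s, fcl(F(IA(s))) = F(s).*

*Proof.* By (1), a finite disjunction differs from ⊥ exactly when some disjunct does, and equals ⊤ exactly when some disjunct does. Hence

$$F(e)=\bigcup_{C\in\operatorname{DNF}(e)}F(\hat C).\tag{4}$$

By (1) and (2), Ĉ·a ≠ ⊥, so DNF(Ĉ·a) is nonempty. The empty clause occurs only in DNF(⊤). Therefore C refuses a exactly when Ĉ·a = ⊤. For every letter ℓ that is not a refused input, the ℓ-successors of C are all the members of DNF(Ĉ·ℓ).

Let G(C) be fcl of the set of observations of IA(s) started in C. Since fcl commutes with unions, by (4) it suffices to show that G(C) = F(Ĉ). We compare membership of an observation w by induction on its length, for all C at once.

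- The empty word lies in both sets.
- The word ā lies in each set exactly when C refuses a.
- If w = au and C refuses a, then w ∈ G(C) by the definition of fcl. Also w ∈ F(Ĉ), because Ĉ·a = ⊤.
- Otherwise w = ℓu, where ℓ is not an input refused by C. Any path witnessing w ∈ G(C), directly or through fcl, must then begin with an ℓ-edge. So the induction hypothesis and (4) give

$$\ell u\in G(C)\iff u\in\bigcup_{D\in\operatorname{DNF}(\hat C\cdot\ell)}G(D)\iff u\in F(\hat C\cdot\ell)\iff \ell u\in F(\hat C).$$

This proves the lemma and completes the proof of the theorem. ∎

## 5. Which implementations are needed

**Corollary.** *The theorem remains true if soundness and exhaustiveness quantify only over a class of implementations that contains all probes. In particular, it holds over finite-state deterministic implementations, even when the specifications are infinite.*

*Proof.* The argument needs particular implementations only in the backward direction of (3), and those are probes. ∎

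The one refusal permitted in a probe cannot be dispensed with. Suppose I ≠ ∅. Let s₁ have a single state q, which is initial, with T(q,ℓ) = q for all ℓ. Let s₂ have initial configuration ⊤. Then F(s₁) = L\*, so every implementation that never refuses an input passes tester(s₁). Over those implementations, tester(s₁) is sound for s₂. Yet s₂ does not refine s₁, because ā ∈ F(s₂) ∖ F(s₁).
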